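# One forbidden subgraph can destroy the first-order convergence law

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that a uniformly random graph with no triangular prism as a subgraph fails the first-order convergence law. There are such forbidden subgraphs of every chromatic number at least three. For these random graphs, and for random perfect graphs, we also determine all limiting probabilities of first-order sentences: they are exactly the limit-computable reals in $[0,1]$. This answers a question of Müller and Noy. The key step is that, with high probability, one formula without parameters linearly orders the whole graph.

## 1. Introduction

Let $G_n$ be uniformly distributed over the graphs on $[n]$ in a class $\mathcal C$. The class obeys the *convergence law* if $\Pr(G_n\models\varphi)$ converges for every first-order sentence $\varphi$. It obeys the *zero-one law* if, in addition, every limit is 0 or 1.

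A graph is *$H$-free* if it has no subgraph, induced or not, isomorphic to $H$. We write $P_4$ for the four-vertex path and $K_r(t)$ for the complete $r$-partite graph with classes of size $t$. "Whp" means with probability tending to 1, and $\log=\log_2$. Put $\operatorname{tow}(0)=1$, $\operatorname{tow}(s+1)=2^{\operatorname{tow}(s)}$ and $\log^*n=\min\{s:\operatorname{tow}(s)\ge n\}$.

### Previous results

Kolaitis, Prömel and Rothschild [8] proved the zero-one law for $K_{r+1}$-free graphs and for $r$-partite graphs. By Prömel and Steger [13], it extends to $H$-free graphs whenever $H$ is non-bipartite and has an edge whose deletion lowers its chromatic number. Koponen [9] proved the convergence law for $H=K_{1,s_1,\dots,s_r}$ and showed that the zero-one law can fail there. To our knowledge, no $H$ was known for which convergence fails.

Non-convergence is known in other settings. Shelah and Spencer [14] proved it for $G(n,n^{-\alpha})$ with rational $\alpha\in(0,1)$, and Demin and Zhukovskii [2] for classes given by specially designed axioms. Müller and Noy [11] proved non-convergence and undecidability for perfect graphs. They asked whether any sentence has a limiting probability other than $0$, $1/2$ or $1$.

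### New results

**Theorem 1.** *Let $H$ be an odd prism $C_{2k+1}\,\square\,K_2$ with $k\ge1$, or the complement of an even cycle of length at least six. There is a sentence $\varphi$ such that the uniformly random $H$-free graph satisfies*
$$\liminf_n\Pr(G_n\models\varphi)=0,\qquad \limsup_n\Pr(G_n\models\varphi)=1.$$

Both families start with the triangular prism. The complement of an odd cycle of length at least five has a colour-critical edge. So for $\ell\ge5$, the $\overline{C_\ell}$-free graphs obey the zero-one law when $\ell$ is odd and fail the convergence law when $\ell$ is even.

We prove a much more precise result. For $r\ge2$, an *$r$-template* is a graph whose vertices can be partitioned into a set spanning no $P_4$ and $r-1$ independent sets. Call $H$ *prism-like of rank $r$* if the following hold.

- **(H1)** $V(H)$ has a partition into $r$ classes such that the edges inside classes form a single $P_4$.
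- **(H2)** $V(H)$ has a partition into $r$ classes with exactly two edges $aa'$, $bb'$ inside classes. These lie in different classes, and $ab\notin E(H)$.
- **(H3)** $H$ is not an $r$-template.

Such an $H$ has chromatic number $r+1$. The graphs in Theorem 1 are prism-like (Section 2).

**Theorem 2.** *Let $\mathcal C$ be one of the following classes:*

- *the $H$-free graphs, for a prism-like $H$;*
- *the perfect graphs;*
- *the graphs with no induced $C_\ell$, where $\ell=5$ or $\ell\ge12$ is even.*

*Then the uniformly random graph $G_n$ from $\mathcal C$ has the following properties.*

1. *Some first-order formula without parameters whp defines a linear order on $V(G_n)$.*
2. *For every computable sequence $(q_j)$ of rationals in $[0,1]$, there is a sentence $\varphi$ such that $\Pr(G_n\models\varphi)$ has the same lower and upper limits as $(q_j)$. The limiting probabilities of sentences are exactly the limits of convergent computable sequences of rationals in $[0,1]$.*
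3. *The set of sentences with limiting probability 1 and the set of sentences that have a limiting probability are both $\Pi^0_3$-complete.*
4. *Whp the least quantifier depth of a sentence defining $G_n$ up to isomorphism is $(1+o(1))\log^*n$.*

Part 2 answers the question of Müller and Noy completely. For example, $1/3$, $1/\pi$ and some non-computable reals are limiting probabilities for random perfect graphs. For comparison with part 4, the depth for $G(n,1/2)$ has order $\log n$ [7].

The combinatorial input is an exact structure theorem.

**Theorem 3.** *If $H$ is prism-like of rank $r$, then almost all $H$-free graphs are $r$-templates.*

For $H=\overline{C_{2k}}$ with $k\ge6$, this also follows from the theorem of Kim, Kühn, Osthus and Townsend [6] on induced cycles, which does not cover the prism. The extremal problem for odd prisms was solved by He, Li and Feng [4].

We use three earlier ideas. Coding relations by neighbourhoods and slowing a computation by $\log^*$ come from [14] and [11]. Extending an order lexicographically from a small set goes back to Kaufmann and Shelah's work on monadic logic [5]. The difficulty here is to obtain an order without set quantifiers or parameters, and then to extract unbiased random bits from it.

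## 2. Examples of prism-like graphs

**The complement of $C_{2r+2}$ has rank $r$.** Number the vertices along the cycle. For (H1), use the classes $\{1,2,3,4\},\{5,6\},\dots$. For (H2), use $\{1,2,3\},\{4,5,6\},\{7,8\},\dots$ with $a=3$ and $b=4$.

For (H3), deleting $r-1$ independent sets leaves at least four vertices. Any four vertices span a subgraph of $P_4$ in the cycle. Since $P_4$ is self-complementary, they span a $P_4$ in the complement.

**Odd prisms have rank 2.** Let the rungs be $u_iv_i$ for $i\in\mathbb Z_{2k+1}$. For (H1), take $\{u_1,v_2,u_3,\dots,v_{2k}\}$ as one class. The edges inside classes then form the path $v_1v_0u_0u_{2k}$. For (H2), take $\{u_0,v_1,u_2,\dots,u_{2k}\}$ as one class, with $a=u_0$ and $b=v_{2k}$.

For (H3), suppose that $J$ is independent and $H-J$ is $P_4$-free. Give rung $i$ the sign $+$ if $u_i\in J$ and the sign $-$ if $v_i\in J$. Consecutive signed rungs have opposite signs. Since $H-J$ is $P_4$-free, the two neighbours of an unsigned rung are signed and have the same sign. Give the unsigned rung the opposite sign. This properly 2-colours an odd cycle, a contradiction.

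## 3. The block model

A *layout* consists of a partition $[n]=A\cup B\cup Z$ and a partition of $A$ into *blocks*. A block is *standard* if its size is between $0.5\log n$ and $0.9\log n$. The layout is *admissible* if $|B|\ge n/3$, $Z\ne\varnothing$, and there are at least $n^{0.95}$ standard blocks.

Fix an admissible layout, and join each vertex of $B$ to each vertex of $A\cup Z$ independently with probability $1/2$. The *block model* $M$ consists of this bipartite graph, predicates for $A,B,Z$, and the relation of lying in the same block. Let $M^-$ be its restriction to $A\cup B$.

All estimates in this section are uniform over admissible layouts, so the layout may itself be random. "Definable" means definable by a first-order formula that does not depend on $n$ or on the layout.

### 3.1 Coding

A *piece* is a set $C\cap N(b)$, where $C$ is a block and $b\in B$. A piece is named by two vertices. Thus there are at most $n^2$ pieces, and formulas can quantify over them. For $P\subseteq A$ and $S\subseteq B$, put
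$$\operatorname{tr}(P,S)=\{N(a)\cap S:a\in P\}.$$

**Lemma 4.** *Whp both of the following hold.*

(a) *Every subset of a standard block is a piece.*

(b) *If $S\subseteq B$ and $\mathcal F$ is a family of subsets of $S$ with $|S||\mathcal F|\le\frac12\log n$, then $\mathcal F=\operatorname{tr}(P,S)$ for some piece $P$.*

*Proof.* In (a) there are at most $n^2$ subsets, and each fails with probability at most $(1-n^{-0.9})^{n/3}$.

Part (b) follows from (a) if $S$ or $\mathcal F$ is empty. There are $n^{O(\log n)}$ other pairs $(S,\mathcal F)$. Fix one. Independently for each standard block, the set $P$ of its first $|\mathcal F|$ vertices satisfies $\operatorname{tr}(P,S)=\mathcal F$ with probability at least $n^{-1/2}$. So no block works with probability at most $\exp(-n^{0.45})$. Take a union bound and apply (a). ∎

The formulas below are claimed to have their intended meaning when the conclusion of Lemma 4 holds.

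For fixed $d\ge1$, call $S\subseteq B$ *$d$-small* if every family of subsets of $S$, each of size at most $d$, equals $\operatorname{tr}(P,S)$ for some piece $P$. For a set $S$ defined with parameters, this property is first-order. Indeed, the empty family is represented, so it suffices to say that the represented families of this kind are closed under adding one set of size at most $d$.

Counting pieces gives the deterministic implication
$$S\text{ is }d\text{-small}\ \Longrightarrow\ \sum_{i\le d}\binom{|S|}{i}\le2\log n.\tag{1}$$
For large $n$, Lemma 4(b) gives
$$|S|\le3(\log n)^{1/(d+2)}\ \Longrightarrow\ S\text{ is }d\text{-small}.\tag{2}$$

### 3.2 Defining an order

Order the finite subsets of a linearly ordered set by putting $U<U'$ when $\min(U\triangle U')\in U'$. Call a map $\psi$ from a definable set of tuples to a linearly ordered set *comparable* if the relation $\psi(x)\le\psi(x')$ is definable. We use the following observation repeatedly.

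> **(Lex)** If $\psi$ is comparable and $R$ is a definable relation, then $\psi^*(y)=\{\psi(x):R(y,x)\}$ is comparable.

To see this, note that $\psi(x)\in\psi^*(y)$ is expressed by $\exists x'\,(R(y,x')\wedge\psi(x')=\psi(x))$. The least value on which two such sets differ can then be identified.

**Proposition 5.** *Whp a fixed formula defines a linear order on $B$ in $M^-$, and a fixed formula defines a linear order on all of $M$.*

*Proof.* A *frame* is a triple $\Phi=(P,P',Q)$ of pieces with the following properties:

- the common neighbourhood $S\subseteq B$ of $P\cup P'$ is 3-small;
- $\operatorname{tr}(Q,S)$ is a chain of nonempty sets that covers $S$ and separates its points.

Being a frame is first-order. The chain consists of the nonempty initial segments of an enumeration $s_0,s_1,\dots$ of $S$. By (1), $|S|=O((\log n)^{1/3})$.

The position map $(\Phi,s_i)\mapsto i$ is comparable. Let $U,U'$ be initial segments in two frames. By Lemma 4(b), $|U|\le|U'|$ if and only if, for some piece $P''$, the family $\operatorname{tr}(P'',U\triangle U')$ is a matching of $U\setminus U'$ into $U'\setminus U$.

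For a frame $\Phi$, a vertex $a\in A$, a block $D$ and a vertex $b\in B$, define
$$\begin{aligned}
w(\Phi,a)&=\{i:a\sim s_i\},\\
\operatorname{code}(\Phi,D)&=\{w(\Phi,a):a\in D\},\\
\Sigma(D)&=\{\operatorname{code}(\Phi,D):\Phi\text{ a frame}\},\\
\Gamma(b)&=\{\Sigma(D):D\text{ a block},\ D\subseteq N(b)\}.
\end{aligned}$$
Here a block is named by any of its vertices. By (Lex), all four maps are comparable. We show that $\Gamma$ is injective whp.

Fix two standard blocks $C_1,C_2$, and let $\mathcal D$ be the set of the other standard blocks. Put $\kappa=(\log n)^{1/5}$. Fix a subset of $C_1\cup C_2$ of size $\lfloor\log(|B|/\kappa)\rfloor$, and let $S_0\subseteq B$ be its common neighbourhood. Then $k=|S_0|$ is binomial with mean in $[\kappa,2\kappa)$, so whp $\kappa/2\le k\le3\kappa$. Condition on edges at $C_1\cup C_2$ for which this holds.

Enumerate $S_0=\{s_0,\dots,s_{k-1}\}$ in increasing order and put
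$$\operatorname{code}_0(D)=\{\{i:a\sim s_i\}:a\in D\}.$$
When the conclusion of Lemma 4 holds, (2) shows that this enumeration comes from a frame. In that case $\operatorname{code}_0(D)\in\Sigma(D)$ for every $D$.

Fix $D\in\mathcal D$ and any block $D'\ne D$. Reveal all edges of $M^-$ except those between $D$ and $S_0$. Every piece is either already determined or a subset of $D$, so there are at most $2n^2$ candidates for pieces. The common neighbourhood of a union of two candidates is determined outside $S_0$. Hence the set $S$ of every frame belongs to a known list of at most $4n^42^k$ sets. By (1) we need only consider sets of size $O((\log n)^{1/3})$, and each has $n^{o(1)}$ enumerations. All edges at $D'$ have been revealed. Therefore $\Sigma(D')$ is contained in a known list of at most $n^5$ families.

The vertices of $D$ still have independent uniform neighbourhoods in $S_0$. For $\operatorname{code}_0(D)$ to equal a given family, that family must have at most $|D|$ members and must contain each of these neighbourhoods. This has probability at most
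$$(|D|2^{-k})^{|D|}\le2^{-k|D|/2}\le n^{-k/4}.$$
Since $n^{7-k/4}\to0$, a union bound shows that whp
$$\Sigma(D)\ne\Sigma(D')\qquad\text{for all }D\in\mathcal D\text{ and all blocks }D'\ne D.\tag{3}$$

Now let $b,b'\in B$ be distinct. Independently for each $D\in\mathcal D$, we have $D\subseteq N(b)$ and $D\not\subseteq N(b')$ with probability at least $n^{-0.9}/2$. So whp every such pair $b,b'$ has such a block $D$. By (3), $\Sigma(D)\in\Gamma(b)\setminus\Gamma(b')$. Thus $\Gamma$ is injective and orders $B$.

Finally, whp the vertices of $A\cup Z$ have distinct neighbourhoods in $B$. Order them by these neighbourhoods using (Lex), and place them after $B$. ∎

### 3.3 Prescribing probabilities

**Proposition 6.** *From a program for a sequence $q_1,q_2,\dots$ of rationals in $[0,1]$, one can compute a sentence $\varphi$ such that $\Pr(M\models\varphi)$ has the same lower and upper limits as $(q_j)$.*

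*Proof.* Arrange that the program prints the terms in order, at most one per step. Let $j(L)$ be the number of terms printed within $\log^*L$ steps, and put $q_0=0$. Let $\mathcal L$ be the set of binary words $w$ for which the binary fraction $0.w$ is less than $q_{j(|w|)}$.

The language $\mathcal L$ is decidable in polynomial time. By Fagin's theorem [3], whose proof is effective, it is defined by a second-order sentence about a linear order with a unary predicate. Let $d\ge1$ bound the arities of the quantified relations.

Let $I$ be the longest $d$-small final segment of $B$ in the order of Proposition 5. By (1) and (2), its length $L$ whp satisfies
$$(\log n)^{1/(d+2)}\le L\le2\log n.\tag{4}$$
A tuple in $I$ is determined by its set of entries and its order type. So a relation on $I$ of arity at most $d$ is coded by one family of sets for each of finitely many order types. Since $I$ is $d$-small, quantification over these relations can be replaced by quantification over pieces.

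Let $z$ be the first element of $Z$, and let $w\in\{0,1\}^L$ record its adjacencies to $I$. We have obtained a first-order sentence $\varphi$ that says $w\in\mathcal L$.

Reveal $M^-$, which determines $I$ and the order on $B$. Next reveal the edges between $Z$ and $B\setminus I$. Whp these distinguish all vertices of $Z$. They then determine $z$, because $B\setminus I$ is an initial segment. The edges between $z$ and $I$ are still unrevealed, so $w$ is uniform. Hence the conditional probability that $w\in\mathcal L$ is within $2^{-L}$ of $q_{j(L)}$.

Thus $\Pr(M\models\varphi)$ is, up to $o(1)$, an average of the numbers $q_{j(L)}$ over values of $L$ satisfying (4). Since $j(L)\to\infty$, all its accumulation points lie between $\liminf q_j$ and $\limsup q_j$.

Conversely, suppose that $q_j$ is printed at step $s$, and put $n_j=2^{\operatorname{tow}(s)/2}$. For large $j$ and $n=n_j$, (4) implies $\operatorname{tow}(s-1)<L\le\operatorname{tow}(s)$, so $j(L)=j$. The probability at $n_j$ is therefore $q_j+o(1)$. ∎

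### 3.4 Naming vertices

**Proposition 7.** *Whp each vertex of $M$ is the unique solution of some formula of quantifier depth at most $\log^*n+O(1)$.*

*Proof.* In a frame, write $s_i\mathrel\varepsilon s_j$ if bit $i$ of the integer $j$ equals 1. This implies $i<j$, so the relation is coded by the $|S|$ sets $\{s_j\}\cup\{s_i:s_i\mathrel\varepsilon s_j\}$. By Lemma 4(b), some piece represents this family. A formula can check that a piece does so: the bit set of $s_0$ must be empty, and each subsequent bit set must be the binary successor of the previous one. Thus $\varepsilon$ is definable from the frame.

Let $E_j$ be the set of positions of the ones in $j$. Position $j$ is defined recursively by
$$\theta_j(x):=\bigwedge_{i\in E_j}\exists y\,\big(y\mathrel\varepsilon x\wedge\theta_i(y)\big)\ \wedge\ \forall y\,\Big(y\mathrel\varepsilon x\to\bigvee_{i\in E_j}\theta_i(y)\Big).$$
Since $i\le\log j$ for $i\in E_j$, this formula has depth at most $\log^*n+O(1)$.

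The same formula pattern applies to (Lex): if every fibre of $\psi$ has a definition of depth $m$, then every fibre of $\psi^*$ has one of depth $m+O(1)$. In Proposition 5, five applications of (Lex) led from positions to injective maps on $B$ and on $A\cup Z$. ∎

## 4. Random templates

Fix $r\ge2$ and put $\delta=1/(2r^2)$. The components of a $P_4$-free graph are triangles and stars, including $K_1$ and $K_2$. In each component choose a *root* adjacent to all its other vertices. Call a vertex *ordinary* if its component has between $2$ and $n^{1-\delta}$ vertices. Let $f(m)$ be the number of $P_4$-free graphs on $m$ labelled vertices.

**Lemma 8.**

(a) *For large $n$ and $m\le n$, at most $6^mn^{m-(1-\delta)u}$ of these graphs have at least $u$ non-ordinary vertices. In particular, $f(m)\le(6n)^m$.*

(b) *$f(m)\ge m^{(1-o(1))m}$.*

(c) *Whp a uniformly random $P_4$-free graph on $m$ vertices has $\Omega(m/\log m)$ components of size between $0.9\ln m$ and $1.1\ln m$.*

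*Proof.* (a) Call a component large if it has more than $n^{1-\delta}$ vertices. Each vertex has one of six kinds: isolated, root of a triangle, root of a large star, other root, non-root in a large star, or other non-root. The kinds, together with the root of each non-root, determine the graph. Given the kinds, an ordinary vertex has at most $n$ choices and a non-ordinary vertex has at most $n^\delta$.

(b) Fix $\lceil m/\ln m\rceil$ centres and attach each other vertex to one of them.

(c) The number $c_s$ of connected $P_4$-free graphs on $s$ labelled vertices is $1,1,4$ for $s=1,2,3$, and is $s$ for $s\ge4$. There are $m!\prod_s(c_s/s!)^{y_s}/y_s!$ graphs with $y_s$ components of size $s$ for each $s$. So, for any $x>0$, the component counts are distributed as independent Poisson variables $Y_s$ with means $c_sx^s/s!$, conditioned on $\sum sY_s=m$.

Choose $x$ so that $W=\sum_{s\ge2}sY_s$ has mean $m-m^{2/3}$. Then $x^2e^x\sim m$, $x\sim\ln m$ and $\operatorname{Var}W=O(m\log m)$. By Chebyshev's inequality, whp $0\le m-W\le2m^{2/3}$. The variable $Y_1$ takes each integer value in this range with probability at least $\exp(-m^{0.7})$. Hence the conditioning event has probability at least $\frac12\exp(-m^{0.7})$.

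The sum of the $Y_s$ over the stated range of sizes is Poisson with mean $(1-o(1))xe^x=\Theta(m/\log m)$. It is below half its mean with probability $\exp(-\Omega(m/\log m))$. This probability remains $o(1)$ after conditioning. ∎

For an ordered partition $\pi=(V_1,\dots,V_r)$ of $[n]$, a pair of vertices is *inner* if it lies in one class, and *cross* otherwise. The number of cross pairs is
$$e(\pi)=e_*-\tfrac12\sum_i(|V_i|-n/r)^2,\qquad\text{where } e_*=(1-1/r)n^2/2.$$
Call $\pi$ *balanced* if $\big||V_i|-n/r\big|\le n^{2/3}$ for all $i$.

A *marked template* is a pair $(G,\pi)$ in which $G[V_1]$ is $P_4$-free and $V_2,\dots,V_r$ are independent. By Lemma 8(b), the number of marked templates is
$$N_n=\sum_\pi f(|V_1|)2^{e(\pi)}\ \ge\ 2^{e_*}n^{n/r-o(n)}.\tag{5}$$

Put $t=2r+1$. We associate a layout with each marked template. Let $Z$ be the set of vertices of degree at least $t$ in $G[V_1]$. Let $A=V_1\setminus Z$ and $B=V_2\cup\dots\cup V_r$. The blocks are the intersections of $A$ with the components of $G[V_1]$.

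**Lemma 9.** *For a uniformly random marked template $(G,\pi)$, whp this layout is admissible and is defined in $G$ by fixed formulas. The number of $r$-templates on $[n]$ is $(1+o(1))N_n/(r-1)!$, and $G$ is within total variation distance $o(1)$ of a uniformly random $r$-template.*

*Proof.* Unbalanced partitions contribute at most $r^n(6n)^n2^{e_*-n^{4/3}/2}=o(N_n)$ to (5). Given $\pi$, the graph $G[V_1]$ is a uniform $P_4$-free graph, and the cross edges are independent of it and of each other. By Lemma 8(c), whp the layout is admissible and $|Z|\ge2$. Also $|A|\ge|V_1|/2$.

Put $U_1=A$ and $U_i=V_i$ for $i\ge2$. By the Chernoff bound, whp:

> (E) For every $i$, any set of at most $rt+1$ vertices outside $V_i$ has at least $t$ common neighbours in $U_i$.

Consider a copy of $K_r(t)$ in $G$. Each of its classes has three vertices in some $V_i$; choose such a part as its *home*. Two classes with the same home would give a $P_4$ inside that part. So every part is the home of exactly one class. A vertex of the copy outside the home of its class has three inner neighbours, and hence lies in $V_1$. It follows that the class with home $V_1$ lies wholly in $V_1$. Consequently, every vertex outside the home of its class lies in $Z$.

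If $N(v)$ contains $K_r(t)$, then $v$ has three inner neighbours, so $v\in V_1$. It then has $t$ inner neighbours, so $v\in Z$. The converse follows from (E). Thus $Z$ is definable.

In $G-Z$, two vertices lie in a common class of a copy of $K_r(t)$ if and only if they lie in the same $U_i$. So the unordered partition $\{U_1,\dots,U_r\}$ is definable. By (E), $U_1$ is its only class in which no vertex has two neighbours in $Z$. Finally, two vertices of $A$ share a block exactly when their distance in $G[A\cup Z]$ is at most two.

These formulas recover $\pi$, up to a permutation of $V_2,\dots,V_r$, for all but $o(N_n)$ marked templates. This gives the last two assertions. ∎

## 5. Proof of Theorem 3

Let $H$ be prism-like of rank $r$ with $h$ vertices. Subgraphs of templates are templates, so by (H3) every template is $H$-free. By Lemma 9, we may therefore discard any family of $o(N_n)$ graphs.

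We use one external result, a weak form of the main theorem of Balogh, Bollobás and Simonovits [1].

> **Stability.** If $\chi(H)=r+1\ge3$ and $\eta>0$, then almost all $H$-free graphs on $[n]$ can be made $r$-partite by deleting at most $\eta n^2$ edges.

### 5.1 A packing lemma

Take $r$ disjoint subsets of $[n]$ as classes, and include each cross pair as an edge independently with probability $1/2$. Let $W_i$ be a subset of the $i$th class with $|W_i|\ge\alpha n$.

A *seed* is a pair $(Q,R)$, where $Q$ is a nonempty set of at most four vertices in the classes and $R$ is a set of cross pairs within $Q$. An *extension* of the seed adds $h$ new vertices from each $W_i$. It *requires* the pairs in $R$ and all cross pairs among its vertices that contain a new vertex. It is *present* if all required pairs are edges.

**Lemma 10.** *For every $\alpha>0$ there is $c(\alpha)>0$ such that the following holds for large $n$. Consider a list of $m$ seeds, with repetitions allowed. Suppose that the sets $R$ are pairwise disjoint and that every vertex lies in at most $n$ of the sets $Q$. Then the probability that no extension is present is at most $e^{-c(\alpha)m}$.*

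*Proof.* We have $m\le n^2$, and there are $\Omega(mn^{rh})$ extensions. A given pair is required by:

- at most $n^{rh}$ extensions as a member of some $R$;
- $O(n\cdot n^{rh-1})$ extensions as a pair with one new vertex;
- $O(mn^{rh-2})$ extensions as a pair with two new vertices.

So each extension shares a required pair with $O(n^{rh})$ others. Greedily choose $\Omega(m)$ extensions with disjoint requirements. These are present independently, each with probability at least $2^{-(rh+4)^2}$. ∎

Put $c=c(1/(2r))$. Fix $\gamma>0$ so small that, for large $n$,
$$\Lambda:=n\sum_{j\le\gamma n}\binom nj\le e^{c\delta n/12}.\tag{6}$$

### 5.2 Few vertices have large inner degree

For each $H$-free graph $G$, choose a partition $\pi$ that maximizes the number of cross edges. Let $X$ be the set of vertices with more than $\gamma n$ inner neighbours. By maximality, each vertex of $X$ has more than $\gamma n$ neighbours in every class. Put $k_0=\lceil2h(2/\gamma)^r\rceil$.

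**Claim.** *For almost all $H$-free graphs, $|V_i|\ge2n/(3r)$ for all $i$, and $|X|<k_0$.*

*Proof.* By stability, we may assume that there are at most $\eta n^2$ inner edges, with $\eta$ as small as we wish. There are then at most $e^{\xi n^2}$ choices for $\pi$ and the inner edges, where $\xi\to0$ as $\eta\to0$.

A class smaller than $2n/(3r)$ forces $e(\pi)\le e_*-n^2/(18r^2)$. For small $\eta$, this case contributes $o(N_n)$ graphs.

Suppose that $X$ contains a set $X_0$ of size $k_0$. There are $e^{O(n)}$ choices for $X_0$ and its incident edges. Each vertex of $X_0$ is completely joined to at least $(\gamma/2)^rn^r$ tuples in $\prod_i(V_i\setminus X_0)$. This gives at least $2hn^r$ incidences. Hence at least $(h/k_0)n^r$ tuples are each completely joined to at least $h$ vertices of $X_0$.

By pigeonhole, some $h$ vertices of $X_0$ have common neighbourhoods $W_i\subseteq V_i\setminus X_0$ with $\prod_i|W_i|\ge\alpha n^r$, where $\alpha=2^{-k_0}h/k_0$. In particular, $|W_i|\ge\alpha n$ for all $i$.

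Apply Lemma 10 to the cross pairs avoiding $X_0$, listing the seed $(\{v\},\varnothing)$ exactly $n$ times for each $v\in W_1$. A present extension gives $K_{r+1}(h)\supseteq H$. So at most $2^{e_*}e^{-c(\alpha)\alpha n^2}$ choices of the remaining edges avoid $H$. Since $\alpha$ does not depend on $\eta$, this case also contributes $o(N_n)$ graphs when $\eta$ is small. ∎

### 5.3 Records

Let $G$ satisfy the claim. Choose a maximal family of vertex-disjoint copies of $P_4$ formed by inner edges of $G-X$. Let $\ell$ be their number and $Y$ their vertex set.

Let $F_i$ be the graph on $V_i$ formed by the inner edges that avoid $X\cup Y$. It is $P_4$-free and has maximum degree at most $\gamma n$. Number the classes so that $F_1$ has the most ordinary vertices.

The *record* of $G$ consists of:

- $\pi$, $X$ and all edges at $X$, for which there are $e^{O(n)}$ choices;
- the $\ell$ paths and the inner edges of $G-X$ that meet $Y$, for which there are at most $\Lambda^{4\ell}$ choices;
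- the graphs $F_1,\dots,F_r$.

The record determines everything except the cross edges avoiding $X$. Let $p$ be the probability that a uniformly random choice of these edges gives an $H$-free graph. At most $2^{e(\pi)}p$ of our graphs have this record. We bound $p$ in three ways. In the first two, we take $W_i=V_i\setminus X$.

**Paths.** List the vertex set of each of the $\ell$ paths $n$ times as a seed, with $R=\varnothing$. By (H1), a present extension gives a copy of $H$. Hence
$$p\le e^{-c\ell n}.\tag{7}$$

**Components in different classes.** Let $S$ be a component of $F_1$ with root $a$. Let $T$ be a component of one of $F_2,\dots,F_r$ with root $b$. Choose $\min(|S|-1,|T|-1)$ disjoint pairs $(a',b')$ of non-roots, with $a'\in S$ and $b'\in T$. For each pair take the seed
$$\big(\{a,a',b,b'\},\ \{ab',a'b,a'b'\}\big).$$
Do this for all $S$ and $T$. The sets $R$ are pairwise disjoint, and every vertex lies in at most $n$ seeds. By (H2), a present extension gives a copy of $H$. Hence
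$$p\le\prod_Te^{-c\,\omega(T)},\qquad\text{where }\omega(T)=\sum_S\min(|S|-1,|T|-1).\tag{8}$$

**A vertex of $X$.** Suppose that $x\in X$ and that $F_1$ has at most $\gamma n/2$ non-ordinary vertices. Then $x$ has at least $\gamma n/2$ ordinary neighbours in $V_1$. They lie in at least $\gamma n^\delta/2$ components of $F_1$. In each such component choose an edge $aa'$ with $a'\sim x$.

Put $W_i=(N(x)\cap V_i)\setminus X$. For each chosen edge and each $b'\in W_2$, take the seed $(\{a,a',b'\},\{ab',a'b'\})$. By (H2), a present extension gives a copy of $H$ with $x$ in the role of $b$. Lemma 10 with $\alpha=\gamma/2$ gives
$$p\le\exp(-\Omega(n^{1+\delta})).\tag{9}$$

### 5.4 Summing over records

We bound $p$ by the geometric mean of (7), (8) and (9), replacing (9) by 1 when it does not apply. By (6), the choices of paths contribute
$$\sum_{\ell\ge0}\Lambda^{4\ell}e^{-c\ell n/3}=1+o(1),\tag{10}$$
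where the term 1 comes from $\ell=0$.

Suppose that $F_1$ has at least $\delta n$ ordinary vertices. Its ordinary components then satisfy $\sum(|S|-1)\ge\delta n/2$, and each has at most $n^{1-\delta}$ vertices. So a component $T$ with $j+1$ vertices has
$$\omega(T)\ge\tfrac\delta2\min(n,jn^\delta).$$
There are at most $2n\binom nj$ possible components of this size, and $j\le\gamma n$. The sum of $e^{-c\omega(T)/3}$ over all possible components with at least one edge is therefore at most
$$\sigma:=\sum_{j\ge1}2n\big(ne^{-c\delta n^\delta/6}\big)^j+2\Lambda e^{-c\delta n/6}=o(1).$$
The tuple $(F_2,\dots,F_r)$ is determined by its set of such components. Thus, uniformly over these $F_1$,
$$\sum_{F_2,\dots,F_r}\ \prod_Te^{-c\omega(T)/3}\le e^\sigma=1+o(1),\tag{11}$$
where the edgeless tuple contributes 1.

We now discard five kinds of records in turn. Each case assumes that the earlier ones do not occur. We use Lemma 8(a) and (10) throughout, and compare with (5).

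1. **$\pi$ is unbalanced.** These records give at most $n^{O(n)}2^{e_*-n^{4/3}/2}=o(N_n)$ graphs.

2. **Every $F_i$ has fewer than $\delta n$ ordinary vertices.** There are at most $6^nn^{(r+1)\delta n}$ choices for the $F_i$. Since $(r+1)\delta<1/r$, the contribution is at most $e^{O(n)}n^{(r+1)\delta n}2^{e_*}=o(N_n)$. In the remaining cases (11) applies.

3. **$F_1$ has more than $\gamma n/2$ non-ordinary vertices.** The contribution is at most $e^{O(n)}n^{n/r-\gamma n/4}2^{e_*}=o(N_n)$.

4. **$X\ne\varnothing$.** Now (9) applies, and the contribution is at most $n^{O(n)}e^{-\Omega(n^{1+\delta})}2^{e_*}=o(N_n)$.

5. **$\ell\ge1$, or one of $F_2,\dots,F_r$ has an edge.** Here $X=\varnothing$. For fixed $\pi$ and $F_1$, (10) and (11) show that these records give $o(1)\,2^{e(\pi)}$ graphs. Their total contribution is $o(1)\sum_\pi f(|V_1|)2^{e(\pi)}=o(N_n)$.

In every remaining record, $X=Y=\varnothing$ and $F_2,\dots,F_r$ are edgeless. So the graph is an $r$-template. ∎

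## 6. Proofs of Theorems 1 and 2

We first check that, in each class and up to an error $o(1)$ in total variation, fixed formulas define a block model on the vertex set of $G_n$.

**$H$-free graphs.** This is Theorem 3 together with Lemma 9.

**No induced $C_{2k}$, $k\ge6$.** By [6, Theorem 1.1], almost all these graphs are complements of $(k-1)$-templates. By Section 2, all such complements belong to the class. Apply Lemma 9 to the complement.

**Perfect graphs.** McDiarmid and Yolov [10] approximate $G_n$, within total variation distance $o(1)$, as follows. Choose a central clique $C_0$ of a suitably distributed size. Partition the other vertices uniformly at random into side cliques, with no edges between different side cliques. Add the edges between $C_0$ and the other vertices independently with probability $1/2$. Finally, complement the graph with probability $1/2$.

We use the following facts, which hold whp; see [11, Sections 2 and 3].

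- $|C_0|=(1/2+o(1))n$.
- For $1\le s\le2\ln n$, there are $\Omega(\rho^s/s!)$ side cliques of size $s$, where $\rho e^\rho=n-|C_0|$.
- A fixed sentence detects whether the graph was complemented.
- Before complementation, $C_0$ consists of the vertices that have three pairwise non-adjacent neighbours.

Take $B=C_0$, let $Z$ be the union of the singleton side cliques, and take the other side cliques as blocks. The case $s=1$ gives $Z\ne\varnothing$. The case $s=\lfloor\rho\rfloor\sim\ln n$ gives $n^{1-o(1)}$ standard blocks. So whp the layout is admissible and the block model is definable.

**No induced $C_5$.** All perfect graphs belong to this class, and almost all graphs in the class are perfect [12]. So this case reduces to the previous one.

We can now prove the four parts of Theorem 2.

**Part 1** is Proposition 5.

**Part 2.** The first assertion is Proposition 6. Membership in $\mathcal C$ is decidable, so $\Pr(G_n\models\varphi)$ is a rational number computable from $n$ and $\varphi$. Hence no other limits occur.

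**Part 3.** By the same computability, "the probabilities tend to 1" and "the probabilities form a Cauchy sequence" are both $\Pi^0_3$ statements.

For hardness, recall that finiteness of a computably enumerable set is $\Sigma^0_2$-complete. So every $\Pi^0_3$ statement can be effectively rewritten as "all of $E_1,E_2,\dots$ are finite", for uniformly computably enumerable sets $E_i$. Enumerate the pairs $(i,x)$ with $x\in E_i$, without repetition and at most one per step. Put $q_{2s}=1-1/i$ if a pair $(i,x)$ appears at step $s$, and let all other terms be 1.

If all $E_i$ are finite, then $q_j\to1$. Otherwise $\liminf q_j<1=\limsup q_j$. Proposition 6 now gives a reduction to both problems.

**Part 4.** By Proposition 7, whp each vertex has a defining formula of depth at most $\log^*n+O(1)$. Assert that each of these formulas has exactly one solution, that every vertex satisfies exactly one of them, and that the solutions have the adjacencies of $G_n$. This sentence defines $G_n$ and has depth at most $\log^*n+O(1)$.

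For the lower bound we count types, as in [7]. Let $\tau(q,j)$ be the number of depth-$q$ types of $j$-tuples in graphs. Then $\tau(0,j)\le3^{j^2}$ and $\tau(q,j)\le2^{\tau(q-1,j+1)}$. So at most
$$\tau(q,0)\le\operatorname{tow}(q+\log^*q+O(1))$$
isomorphism classes are definable with depth $q$. For fixed $\epsilon>0$, large $n$ and $q\le(1-\epsilon)\log^*n$, this is at most $n$.

Each of our classes contains all bipartite graphs or all their complements. Hence each isomorphism class has probability at most $n!\,2^{-\lfloor n^2/4\rfloor}$. So whp $G_n$ has no definition of depth at most $(1-\epsilon)\log^*n$. This proves Theorem 2. ∎

Theorem 1 follows from Section 2 and part 2 of Theorem 2, applied to the sequence $0,1,0,1,\dots$. ∎
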